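\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}

\title{\sc The Dirichlet Problem for the Fokas--Lenells Equation on the Half-Line and Solitons of Zero Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the unknown Neumann value of the Dirichlet problem for the Fokas--Lenells equation on the half-line. We prove that it is integrable in time, so that the spectral functions of the unified transform exist on the infinite time interval, whenever the total charge of the data is at most $2\pi$. The constant $2\pi$ is sharp: arbitrarily close above it, there are compactly supported data with a non-integrable Neumann value. Below charge $4\pi$, we show that the only obstruction to integrability is a zero of a spectral function on the circular part of the Riemann--Hilbert contour.
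\end{abstract}

\section{Introduction}

An integrable generalization of the nonlinear Schr\"odinger (NLS) equation was found by Fokas \cite{F}. In normalized form it reads
\begin{equation}\label{FL}
u_{tx}+u-2iu_x-u_{xx}+i|u|^2u_x=0,
\end{equation}
and it is now called the Fokas--Lenells equation. On the line it was solved by inverse scattering in \cite{LF1}; see \cite{XF,CF} for long-time asymptotics and \cite{LCF} for global existence. On the half-line it was analyzed by Lenells and Fokas \cite{LF2} by means of the unified transform \cite{F97,FIS}. Here we consider the Dirichlet problem for $x,t>0$,
\begin{equation}\label{data}
u(x,0)=u_0(x),\quad u(0,t)=g_0(t),\qquad u_0,g_0\in S(\R^+),\quad u_0(0)=g_0(0).
\end{equation}
It has a unique global smooth solution (Proposition \ref{exist}), whose Neumann value we denote by $g_1(t)=u_x(0,t)$. We measure the data by their total charge
$$Q=\int_0^\infty|u_0'|^2dx+\int_0^\infty|g_0|^2dt.$$

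The main theorem of \cite{LF2} represents the solution for $0<t<T$ through a Riemann--Hilbert problem built from spectral functions $a,b,A,B$. It is conditional on properties of $g_1$, which is not part of the data. For $T=\infty$, the case needed for long-time asymptotics, $g_1$ is assumed to be a Schwartz function. The spectral function $d$ of \cite{LF2}, whose zeros generate the solitons, is assumed not to vanish on the contour. The asymptotic formulas of Chen and Yan \cite{CY} rest on the same hypotheses. We are not aware of a published result that deduces even the integrability of $g_1$ from the prescribed data.

This paper has two aims: (a) to prove integrability of $g_1$ for large data, with no spectral assumptions, and (b) to show that the range of data obtained in (a) is optimal.

Concerning (a), we prove in Theorem \ref{main} that
$$Q\le2\pi\quad\Longrightarrow\quad\int_0^\infty t^{1+\eta}|g_1|^2dt<\infty\ \text{ for some }\eta>0,\quad\text{hence } g_1\in L^1(0,\infty).$$
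Consequently $A$ and $B$ exist for $T=\infty$ and satisfy the global relation, and $d$ has no zeros on the circular part of the contour. For all $Q<4\pi$, the same theorem shows that $g_1$ is integrable if and only if $d$ has no such zero. A one-soliton with spectral parameter $k$ has velocity $|k|^{-2}-1$ and charge $4(\pi-\arg k)$. We therefore refer to a zero of $d$ on the unit circle as a soliton of zero velocity.

Concerning (b), we construct in Theorem \ref{example} data $u_0\in C_c^\infty(0,\infty)$, $g_0=0$, with $Q$ arbitrarily close to $2\pi$, which produce such a zero. For these data $g_1\notin L^1$, and
$$\int_0^\infty\min(t,T)\,|g_1(t)|^2dt\asymp\log T,\qquad T\to\infty,$$
which is the growth that $|g_1|=1/t$ would produce. Thus the standing assumption of the formalism for $T=\infty$ can fail even for homogeneous boundary data. The reason for the threshold is that a small loss of charge through the boundary displaces $k+1/k$ in the direction $ik$. This pulls a slow soliton toward the boundary exactly when $\re k>0$, that is, when its charge exceeds $2\pi$.

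The closest earlier results concern the NLS equation. Antonopoulou and Kamvissis \cite{AK} proved decay of the Neumann value in the defocusing case. Recently Antonopoulou, Chatziafratis and Kamvissis obtained long-time asymptotics for the defocusing Dirichlet problem \cite{ACK1} and, under a spectral condition, for the focusing Robin problem \cite{ACK2}. As in those papers, we follow the scattering data in time, starting from an $L^2$ bound on the boundary values. Their arguments treat the problem as a perturbation of a linearizable one. That route is not available here, since $u(0,t)=0$ does not belong to the linearizable class $u_x=e^{i\alpha}u$ of \cite{LF2}.

Several tools are adapted from other settings. The a priori estimate in section \ref{spectral} is Delgado's argument \cite{D} for the massive Thirring model, whose half-line problem was studied in \cite{N}. Lemma \ref{bounds}(ii) is a half-line form of the bound on Kaup--Newell eigenvalues used in \cite{BP}. The trace inequality of section \ref{dsec} is modeled on Szeg\H{o}-type sum rules. Solitons that separate with vanishing relative velocity are familiar from the multiple-pole solutions of NLS \cite{O}.

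Section \ref{spectral} collects the bounds valid for all data, and section \ref{dsec} studies the zeros of $d$. Sections \ref{neumann} and \ref{solitonsec} prove (a) and (b). The appendix treats the spectral points $k=\pm1$, where the group velocity vanishes. We do not treat $Q\ge4\pi$, optimize $\eta$, or derive asymptotics of $u$ for $x>0$.

\section{Spectral analysis}\label{spectral}

We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ if also $y\lesssim x$.

\subsection{The solution}
Put $w=e^{-2it}u$, $q=w_x$ and $\partial_\tau=\partial_t-\partial_x$. Then (\ref{FL}) becomes $q_\tau=-w-i|w|^2q$.

\begin{proposition}\label{exist}
Problem (\ref{FL})--(\ref{data}) has a unique solution $u\in C^\infty([0,\infty)^2)$. On compact sets it depends continuously on the data, and
\begin{equation}\label{charge}
\int_0^\infty|q(x,t)|^2dx+\int_0^t|g_1|^2\le Q.
\end{equation}
\end{proposition}

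\begin{proof}
The problem is equivalent to
$$w=e^{-2it}g_0(t)+\int_0^xq\,dx',\qquad q=u_0'(x+t)-\int_0^t(w+i|w|^2q)(x+t-t',t')\,dt'.$$
On each triangle $x+t\le\xi$, Picard iteration gives a unique smooth solution, depending continuously on the data, as long as $q$ stays bounded. Integrating $(|q|^2)_\tau=-(|w|^2)_x$ gives
\begin{equation}\label{flux}
\int_0^{\xi-t}|q(x,t)|^2dx+\int_0^t|w(\xi-t',t')|^2dt'+\int_0^t|g_1|^2=\int_0^\xi|u_0'|^2+\int_0^t|g_0|^2 .
\end{equation}
Hence $|w|\le\sup|g_0|+\sqrt{xQ}$, and $|q|_\tau\le|w|$ keeps $q$ bounded. Letting $\xi\to\infty$ yields (\ref{charge}).
\end{proof}

\subsection{A Lax pair}
Let $k=2\zeta^2$, where $\zeta$ is the spectral parameter of \cite{LF2}, and let $\omega=k+1/k$. The Lax pair of \cite{LF2} is equivalent to
\begin{equation}\label{lax}
\begin{aligned}
p_x&=-ikp+qa,& p_\tau&=-i\big(\tfrac1k+\tfrac12|w|^2\big)p+\tfrac ikwa,\\
a_x&=\tfrac k2\bar qp,& a_\tau&=\tfrac i2|w|^2a-\tfrac i2\bar wp.
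\end{aligned}
\end{equation}
Let $(p,a)$ be the solution that tends to $(0,1)$ as $x\to\infty$ at $t=0$. It is never the zero vector, it is analytic in the upper half-plane $\C^+$ and smooth up to $\R\setminus\{0\}$, and
\begin{equation}\label{unit}
|a|^2-\tfrac k2|p|^2=1,\qquad k\in\R\setminus\{0\}.
\end{equation}
At $t=0$, the pair $(kp+iqa,a)$ solves a Volterra equation with Schwartz coefficients, in which $k$ enters only through a bounded exponential. Therefore
\begin{equation}\label{initial}
|a|+(1+x)^2|kp|\lesssim1\qquad(t=0,\ \im k\ge0,\ |k|\ge1).
\end{equation}

Let $\phi(t)=\int_0^t|g_0|^2$. We write $p(k,t)$ and $a(k,t)$ for the values of $e^{i\phi/2}p$ and $e^{-i\phi/2}a$ at $x=0$. With $g=e^{i\phi-2it}g_1$ and $h=e^{i\phi-2it}g_0$, they satisfy
\begin{equation}\label{tpart}
p_t=-i\omega p+fa,\qquad a_t=\tfrac k2f^*p,\qquad f=g+\tfrac ikh,\quad f^*=\bar g-\tfrac ik\bar h .
\end{equation}
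Up to unimodular factors, $a(k,T)$ and $\zeta e^{i\omega T}p(k,T)$ are the functions $d$ and $Ab-Ba$ of \cite{LF2} for the time interval $(0,T)$.

The unit semicircle $\Sigma\subset\C^+$ separates $D_1=\{k\in\C^+:|k|>1\}$, where $\im\omega>0$, from $D_2=\{k\in\C^+:|k|<1\}$, where $\im\omega<0$. We use the notation
$$m=\frac pa,\qquad\sigma=\frac{|k|}2|m|^2,\qquad n=|a|^2+\frac{|k|}2|p|^2,$$
$$G^2=|g|^2+|h|^2,\qquad\epsilon(t)=\int_t^\infty G^2,\qquad X(T)=\int_0^T\epsilon(t)\,dt.$$
By (\ref{charge}), $\epsilon(t)$ is finite and tends to zero.

\subsection{Bounds on the eigenfunction}

\begin{lemma}\label{bounds}
The following hold for all $t\ge0$ and $k\in\C^+$.
\begin{enumerate}
\item[(i)] $n\le C(Q,\theta)$ whenever $\arg k\ge\theta>0$.
\item[(ii)] If $a(k,t)=0$, then $4(\pi-\arg k)\le Q-\int_0^t|g_1|^2$.
\item[(iii)] If $Q<4\pi$, there is $\theta_1\in(0,\pi/4)$ such that $|a|\gtrsim1$ and $\sigma\lesssim1$ for $\arg k\le\theta_1$. Here $\theta_1$ and the constants depend only on $Q$.
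\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$ and $k$. We first find points $x_j\to\infty$ at which $p\to0$ and $|a|\to1$. By (\ref{charge}), there are $\xi_j\to\infty$ such that $q\to0$ in $L^2(0,t)$ along the lines $x+t'=\xi_j$. On these lines put $\phi_j=\int_0^{t'}|w|^2$ and $w_j=e^{i\phi_j}w$. The $w_j$ are bounded in $L^2$ by (\ref{flux}), and they tend weakly to zero because $w_j=-(e^{i\phi_j}q)_\tau$. The pair $(p_j,a_j)=(e^{i\phi_j/2}p,e^{-i\phi_j/2}a)$ solves
$$p_j'=\tfrac ik(w_ja_j-p_j),\qquad a_j'=-\tfrac i2\bar w_jp_j,$$
with initial values tending to $(0,1)$. By Gronwall's inequality and the Arzel\`a--Ascoli theorem, it converges uniformly to $(0,1)$. We take $x_j=\xi_j-t$.

Let $\varphi=\arg k$ and $N=|a|^2-\frac k2|p|^2$, as a function of $x$. Then $|N|\ge n\sin(\varphi/2)$, and $\Theta=-\arg N$ lies in $[0,\pi-\varphi]$, with $\Theta=\pi-\varphi$ exactly where $a=0$. By (\ref{lax}),
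$$N_x=-i(\im k)\,q\bar pa-k(\im k)|p|^2.$$
Put $Y=(\im k)|p||a|/|N|$. Taking imaginary and real parts of $N_x/N$ gives
$$|\Theta_x-Y^2|\le|q|Y,\qquad\big|(\log|N|)_x+Y^2\cot(\Theta+\varphi)\big|\le|q|Y,$$
where $\cot(\Theta+\varphi)=(\cos\varphi-\sigma)/\sin\varphi$. We integrate up to $x_j$, where $N\to1$.

The first inequality gives $\Theta_x\ge-|q|^2/4$ and $\Theta_x\ge(Y^2-|q|^2)/2$. Hence $\Theta\le\frac14\int|q|^2$ and $\int Y^2\le Q$, and (ii) follows from (\ref{charge}). Since $\cot(\Theta+\varphi)\le\cot\varphi$, the second inequality bounds $|N|$ above, which gives (i). If $Q/4+\theta_1<\pi$ and $\varphi\le\theta_1$, then $\cot(\Theta+\varphi)\ge-C$. Thus $\sigma\lesssim1$ and $|N|\gtrsim1$, which gives (iii).
\end{proof}

\subsection{The limit $t\to\infty$}

\begin{lemma}\label{limit}
As $t\to\infty$, $p(k,t)\to0$ and $a(k,t)$ converges to an analytic function $d(k)$, locally uniformly in $\C^+$. The function $d$ has no zeros in $D_1$. Let $K\subset\C^+$ be compact, let $K'\subset\C^+$ be a compact neighborhood of $K$, and put $\ell(t)=\sup_{K'}|p(\cdot,t)|^2$. Then $\|\ell\|_{L^1}\le C$ and
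\begin{equation}\label{local}
\int_t^\infty\sup_K|p|^2+\sup_{t'\ge t}\,\sup_K\big(|p|^2+|a-d|\big)\le C(\epsilon(t)+\ell(t)),
\end{equation}
where $C$ depends only on $Q$, $K$ and $K'$.
\end{lemma}

\begin{proof}
On $K'$, the functions $p$ and $a$ are bounded and $p_t+i\omega p=O(G)$. Integrating backward from infinity in $D_1$, and forward from $t$ in $D_2$, we get
$$\|p(k,\cdot)\|_{L^2(t,\infty)}\lesssim(\epsilon(t)+\ell(t))^{1/2}/|\im\omega|.$$
For finite $t'$, the function $\log\|p(k,\cdot)\|_{L^2(t,t')}$ is subharmonic, and $\log|\im\omega|$ is locally integrable. The mean value inequality therefore removes the denominator on a neighborhood of $K$. The mean value inequality for $|p|^2$ then bounds the first term of (\ref{local}). The same bound for $K'$ at $t=0$ gives $\|\ell\|_{L^1}\le C$. The convergence and the rest of (\ref{local}) follow by integrating (\ref{tpart}).

For $k\in D_1$ and $M=\sup_{t'\ge t}|a|$, backward integration also gives
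\begin{equation}\label{back}
\sup_{t'\ge t}|p|^2\lesssim\frac{M^2\epsilon(t)}{\im\omega},\qquad\sup_{t'\ge t}|a-d|\lesssim\frac{M|k|\epsilon(t)}{\im\omega}.
\end{equation}
If $d(k)=0$, this forces $a=p=0$ for large $t$, which is impossible.
\end{proof}

By Lemma \ref{bounds}(ii) and Hurwitz's theorem,
\begin{equation}\label{cost}
d(k)=0\quad\Longrightarrow\quad4(\pi-\arg k)\le Q-\int_0^\infty|g_1|^2 .
\end{equation}

\section{The spectral function $d$}\label{dsec}

From now on $Q<4\pi$.

\subsection{Behavior on the contour}
Let $\Gamma\subset D_2$ be the circular arc from $-1$ to $1$ that makes a small angle $\alpha$ with $\Sigma$. Let $\Omega\supset D_1$ be the part of $\C^+$ above $\Gamma$. Put $r=\min|k\mp1|$.

\begin{proposition}\label{key}
For all sufficiently small $\alpha$, the following hold.
\begin{enumerate}
\item[(i)] The zeros of $d$ in $\bar\Omega\cap\C^+$ form a finite subset $\{k_j\}$ of $\Sigma$.
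\item[(ii)] As $t\to\infty$, $|k||m|^2\to0$ and $a/d\to1$ uniformly on $\bar\Omega$ outside any neighborhood of the $k_j$.
\item[(iii)] There is $T_1$ such that, for $k\in\partial\Omega$,
$$\int_{T_1}^\infty|m|^2dt\lesssim r^{-7/4}\quad(r\le1),\qquad\int_{T_1}^\infty|m|^2dt\lesssim|k|^{-2}\quad(r\ge1).$$
\item[(iv)] $n$ is bounded for $t\ge0$ and real $k$ with $|k|\ge1$.
\end{enumerate}
\end{proposition}

The proof is given in the appendix. We fix $\alpha$ so small that also $\mu=\pi/(\pi/2+\alpha)\ge15/8$. The function
$$\Phi=\mu\,\frac{1+z^\mu}{1-z^\mu},\qquad z=\frac{k-1}{k+1},$$
maps $\Omega$ conformally onto $\C^+$. It satisfies $\Phi'\to1$ at infinity and $|\Phi'|\lesssim r^{\mu-1}$ near $\pm1$. By (iii),
\begin{equation}\label{finite}
\int_{T_1}^\infty\int_{\partial\Omega}|m|^2\,d\Phi\,dt<\infty .
\end{equation}
We also fix disjoint closed disks $\D_j\subset\Omega$, centered at the $k_j$, on which $\omega$ is injective.

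\subsection{A trace inequality}
By (\ref{tpart}),
\begin{equation}\label{ric}
m_t+i\omega m=f-\tfrac k2f^*m^2,\qquad F(k,t):=\frac2k\log\frac{a(k,t)}{d(k)}=-\int_t^\infty f^*m .
\end{equation}
Let $|k|\ge\frac12$, suppose that $|k||m|^2\le1$ on $[t,\infty)$, and put $c=\re k$. Since $kf^*=c\bar f+O(G\im k)$,
$$\partial_t|m|^2=2\im\omega\,|m|^2+(2-c|m|^2)\re(\bar fm)+O(G|m|^3\im k).$$
We divide by $2-c|m|^2$, integrate, and use $f^*=\bar f+O(|h|\im k)$. This gives
\begin{equation}\label{ReF}
\re F=-\frac1c\log\Big(1-\frac c2|m|^2\Big)+\int_t^\infty\frac{2\im\omega\,|m|^2}{2-c|m|^2}+O\Big(\im k\int_t^\infty\big(G|m|^3+|h||m|\big)\Big),
\end{equation}
where the first term is read as $|m|^2/2$ if $c=0$.

\begin{lemma}\label{trace}
For large $t$,
$$\frac\pi2\,\epsilon(t)\le C\int_{\partial\Omega}|m|^2d\Phi+C\int_t^\infty|h|^2-\re\sum_j\oint_{\partial\D_j}F\,d\Phi .$$
\end{lemma}

\begin{proof}
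By Proposition \ref{key}(ii), $F$ is analytic in $\Omega\setminus\bigcup\D_j$, continuous up to the boundary, and $O(1/k)$.

Let $k\to\infty$ along a ray. Backward integration of (\ref{tpart}) and $G\in L^2$ give $\sup_{t'\ge t}|k||m|^2\to0$. Hence $m_t+i\omega m\to g$ in $L^2(t,\infty)$. The kernel $-i\omega e^{i\omega t'}$, $t'>0$, is an approximate identity, so $i\omega m\to g$ in $L^2(t,\infty)$. Thus $kF\to i\int_t^\infty|g|^2$, and Cauchy's theorem gives
$$\pi\int_t^\infty|g|^2=\int_{\partial\Omega}\re F\,d\Phi-\re\sum_j\oint_{\partial\D_j}F\,d\Phi .$$
On the real part of $\partial\Omega$, (\ref{ReF}) gives $\re F\lesssim|m|^2$. On $\Gamma$ we have $-\im\omega\gtrsim(\im k)^2$, so (\ref{ReF}) and the Cauchy--Schwarz inequality give
$$\re F\le C|m|^2+C\epsilon(t)\sup_{t'\ge t}|m|^4+C\int_t^\infty|h|^2.$$
The middle term is $o(\epsilon(t))$ uniformly on $\Gamma$, and can be absorbed.
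\end{proof}

\subsection{The zeros on $\Sigma$}
For large $t$, let $z$ run over the zeros of $a(\cdot,t)$ in $\D_j$, counted with multiplicity, and put
$$R_j(t)=\prod_zp(z,t).$$
Then $R_j\ne0$, because $p$ and $a$ have no common zero, and $R_j\to0$ by Lemma \ref{limit}. A simple zero moves according to $\dot z=-zf^*p/(2\partial_ka)$. Therefore
$$\frac{\dot R_j}{R_j}=-i\sum_z\omega(z)-\frac1{2\pi i}\oint_{\partial\D_j}\frac{kf^*\partial_kp}{2a}\,dk .$$
For multiple zeros, the same formula follows by applying the computation to $a-\lambda$ and letting $\lambda\to0$. Taking real parts, and using the argument principle, we find
\begin{gather}
\frac d{dt}\log|R_j|=\sum_z\im\omega(z)+O(G\ell^{1/2}),\label{res}\\
\sum_z\big(\omega(z)-\omega(k_j)\big)=-\frac1{2\pi i}\oint_{\partial\D_j}\frac k2F\,d\omega .\label{shift}
\end{gather}
The error in (\ref{res}) is integrable in $t$, the number $\omega(k_j)$ is real, and $F=O(\epsilon+\ell)$ on $\partial\D_j$. Hence
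\begin{equation}\label{Rbound}
\big|\log|R_j(T)|\big|\lesssim1+X(T).
\end{equation}

We will use the following standard fact. If $\F$ is analytic in a punctured disk about $k_0\in\Sigma$ and $\im\omega\,\re\F\ge0$, then
\begin{equation}\label{pole}
\F=\frac{i\nu}{\omega-\omega(k_0)}+\text{analytic},\qquad\nu\ge0 .
\end{equation}
Indeed, as a function of $\omega$, $i\F$ is locally a Herglotz function with an isolated real singularity.

\begin{lemma}\label{average}
Suppose $X(T)\to\infty$. Then every sequence $T\to\infty$ has a subsequence along which
$$\frac{\log|R_j(T)|}{X(T)}\to-\frac12\nu_j\re k_j\qquad\text{for all }j.$$
Here $\nu_j\ge0$, $\nu_j=0$ if $\re k_j<0$, and $\sum\nu_j\ge c_0$, where $c_0>0$ does not depend on the sequence. In particular, some $k_j$ has $\re k_j\ge0$.
\end{lemma}

\begin{proof}
On a compact subset of $\D_j\setminus\{k_j\}$, $F$ is defined for $t$ larger than some $T_2$, and $|F|\lesssim\epsilon+\ell$. The averages $X(T)^{-1}\int_{T_2}^TF\,dt$ thus form a normal family, and their limits do not depend on $T_2$. Along a subsequence, they converge to a function $\F$ on every $\D_j\setminus\{k_j\}$.

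By (\ref{local}), all terms on the right of (\ref{ReF}) except the second are $o(\epsilon)$ plus integrable functions of $t$. Hence $\im\omega\,\re\F\ge0$, and (\ref{pole}) holds at $k_j$ with some $\nu_j\ge0$.

Averaging Lemma \ref{trace} and using (\ref{finite}) gives
$$\frac\pi2\le2\pi\sum_j\nu_j\re\frac{\Phi'(k_j)}{\omega'(k_j)},$$
so $\sum\nu_j\ge c_0$. Averaging (\ref{res}) and (\ref{shift}) gives the stated limit. This limit is nonpositive because $R_j\to0$, so $\nu_j=0$ when $\re k_j<0$.
\end{proof}

\section{The Neumann value}\label{neumann}

\begin{theorem}\label{main}
Let $u$ solve (\ref{FL})--(\ref{data}) with $Q<4\pi$. The following are equivalent:
\begin{enumerate}
\item[(i)] $g_1\in L^1(0,\infty)$;
\item[(ii)] $d$ has no zero on $\Sigma$;
\item[(iii)] $d$ has no zero $k\in\Sigma$ with $\re k\ge0$;
\item[(iv)] $\int_0^\infty t|g_1|^2dt<\infty$;
\item[(v)] $\int_0^\infty t^{1+\eta}|g_1|^2dt<\infty$ for some $\eta>0$.
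\end{enumerate}
If $Q\le2\pi$, then all five statements hold.
\end{theorem}

\begin{proof}
Assume (i) and let $k\in\Sigma$. Then $\omega$ is real, so $(e^{i\omega t}p,a)$ solves a linear system with integrable coefficients. It therefore has a nonzero limit. Since $p\to0$, we get $d(k)\neq0$, which is (ii).

Clearly (ii) implies (iii), and (v) implies (i). Statement (iv) says that $X$ is bounded, so (iii) implies (iv) by Lemma \ref{average}. Also (iv) implies (ii), since (\ref{Rbound}) would otherwise contradict $R_j\to0$.

Suppose that $Q\le2\pi$ and (iii) fails. Then (\ref{cost}) gives $g_1\equiv0$, so (i) holds and hence (iii) holds, a contradiction.

It remains to deduce (v) from (iv) and (ii). By (iv), $\epsilon(t)\lesssim1/t$. There are no disks $\D_j$, so Lemma \ref{trace} gives
\begin{equation}\label{dyadic}
T\epsilon(2T)\lesssim T^{-1}+\int_T^{2T}\int_{\partial\Omega}|m|^2d\Phi\,dt .
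\end{equation}
Let $\lambda\ge2$. By Proposition \ref{key}(iii), the part of $\partial\Omega$ with $r\le1/\lambda$ or $|k|\ge\lambda$ contributes $O(\lambda^{-1/8})$. On the rest of $\Gamma$ we have $-\im\omega\gtrsim\lambda^{-2}$ and $m_t+i\omega m=O(G)$. Forward integration from $T/2$ shows that this part contributes $O(\lambda^4/T)$.

For the remaining real $k$, we use $\omega$ as the variable and write $\lesssim_\lambda$ for bounds that hold up to a fixed power of $\lambda$. Let $\chi(\omega)\ge0$ be a smooth cutoff, equal to $1$ on this set and supported where $1+1/(2\lambda)\le|k|\le2\lambda$, whose first three derivatives are $\lesssim_\lambda1$. On its support, $\int_{T_1}^\infty|m|^2\lesssim_\lambda1$. Write (\ref{ric}) as
$$m_t+i\omega m=g+E,\qquad E=\tfrac ikh-\tfrac k2f^*m^2.$$
Then $|m|^2\lesssim\int_t^\infty G|m|\lesssim_\lambda t^{-1/2}$, and hence $\int_t^\infty|E|\lesssim_\lambda t^{-3/4}$.

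Next, $W=a\partial_kp-p\partial_ka=a^2\partial_km$ satisfies
$$W_t=-i\omega W-i\omega'pa+a^2\partial_kf-\tfrac12\bar gp^2.$$
At $t=0$ it is bounded, by (\ref{initial}) and $W_x=-ikW-ipa-\frac12\bar qp^2$. With Proposition \ref{key}(iv), this gives $|\partial_\omega m|\lesssim_\lambda t^{1/2}$. Consequently
$$H_t(\omega)=e^{i\omega T_1}m(k,T_1)+\int_{T_1}^te^{i\omega t'}E\,dt'$$
satisfies
$$|H_t|+|\partial_\omega H_t|\lesssim_\lambda1+\int_{T_1}^t\big(t'G|m|^2+t'^{1/2}G|m|\big)dt'\lesssim_\lambda t^{1/4},$$
where we used (iv) and the Cauchy--Schwarz inequality.

Let $\hat g_I=\int_Ie^{i\omega t'}g\,dt'$, understood in $L^2$. Forward and backward integration give
$$e^{i\omega t}m=H_t+\hat g_{(T_1,t)}=-\hat g_{(t,\infty)}-\int_t^\infty e^{i\omega t'}E\,dt'.$$
Pair these two expressions with weight $\chi$. Plancherel's theorem gives
$$\int\chi|m|^2d\omega\lesssim_\lambda\frac{\epsilon(t)^{1/2}}t\|\chi H_t\|_{H^1}+\iint_{t'<t<t''}|g(t')g(t'')\hat\chi(t''-t')|\,dt'dt''+t^{-3/4}\int\chi|m|\,d\omega .$$
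Integrate over $T<t<2T$. The first and third terms contribute $\lesssim_\lambda T^{-1/4}$. By Young's inequality, the second contributes at most $\|g\|_{L^2}\,\epsilon(T)^{1/2}\|t\hat\chi\|_{L^1}\lesssim_\lambda T^{-1/2}$. Thus (\ref{dyadic}) becomes
$$T\epsilon(2T)\lesssim\lambda^{-1/8}+\lambda^CT^{-1/4}.$$
Taking $\lambda$ to be a small power of $T$ proves (v).
\end{proof}

\begin{corollary}
Let $Q\le2\pi$. Then the spectral functions $A$ and $B$ of \cite{LF2} are defined for $T=\infty$, and are continuous up to the boundary of their domain for $\zeta\ne0,\infty$. They satisfy the global relation $Ba-Ab=0$ in $\bar D_1$, and $d$ has no zeros on $\bar\Sigma$.
\end{corollary}

\begin{proof}
The Volterra equation defining $A$ and $B$ now has coefficients in $L^1(0,\infty)$, so its solution is the limit of those for finite $T$. The global relation follows from $e^{i\omega T}p(k,T)\to0$ in $D_1$. Finally, $d\ne0$ on $\Sigma$ by Theorem \ref{main}, and $|d(\pm1)|=1$ by (\ref{unit}) and Proposition \ref{key}(ii).
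\end{proof}

\section{A soliton of zero velocity}\label{solitonsec}

\begin{theorem}\label{example}
Let $0<\varphi_0<\pi/2$, $k_0=e^{i\varphi_0}$ and $\delta_0>0$. There is $u_0\in C_c^\infty(0,\infty)$ with $Q<4(\pi-\varphi_0)+\delta_0$ such that, for $g_0=0$, the function $d$ has a simple zero on $\Sigma$ within distance $\delta_0$ of $k_0$. For this solution $g_1\notin L^1(0,\infty)$, and
$$\int_0^\infty\min(t,T)|g_1|^2dt\asymp\log T,\qquad T\to\infty .$$
\end{theorem}

Letting $\varphi_0\uparrow\pi/2$ shows that the constant $2\pi$ in Theorem \ref{main} cannot be increased. The proof is a shooting argument and occupies this section.

\subsection{A family of initial data}
Fix a small closed disk $\D$ centered at $k_0$. Fix also $K$ and $K'$ as in Lemma \ref{limit}, with $K$ containing $\D$ and the arc $\varphi_0/2\le\arg k\le\pi/2$ of $\Sigma$. In sections 5.1--5.3, constants depend only on these choices.

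For a profile on the line, we call the limit of $a$ as $x\to-\infty$ its spectral function. By \cite[section 6]{LF2}, there is an exponentially decaying one-soliton with charge $4(\pi-\varphi_0)$, whose spectral function $a_s$ is a unimodular multiple of $(k-k_0)/(k-\bar k_0)$. The spectral function depends continuously on $q\in L^1$. The scaling $q\mapsto e^{\beta/2}q(e^\beta x)$ preserves the charge and multiplies the zeros by $e^\beta$.

Cutting off the soliton and rescaling slightly, we obtain for each $\delta>0$ a function $\psi\in C_c^\infty(\R)$ with the following properties. Its spectral function is within $\delta$ of $a_s$ on $K'$ and has a zero $k_*\in\Sigma$, where
$$|k_*-k_0|\le\delta,\qquad\|\psi'\|_{L^2}^2\le4(\pi-\arg k_*)+\delta.$$
Consider the data
$$u_0(x)=e^{-\beta/2}\psi\big(e^\beta(x-L)\big),\qquad g_0=0,$$
for small $\beta$. The function $a(k,0)$ is independent of the large parameter $L$, whereas $p(k,0)$ contains the factor $e^{ikL}$. We always take $L$ so large that $\ell(0)\le\delta$. Put $\E(t)=\int_0^t|g_1|^2$ and $\E=\E(\infty)$.

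On compact subsets of $K\cap D_2$, forward integration of (\ref{tpart}) gives $a(k,t)-a(k,0)=O(\E(t)+\delta)$. By Lemma \ref{bounds}(i) and Vitali's theorem, $a(\cdot,t)\to a_s$ locally uniformly as $\delta,\beta,\E(t)\to0$. So while these three quantities are small, $a(\cdot,t)$ has exactly one zero $z(t)$ in $\D$. Moreover $|\partial_ka(z(t),t)|\gtrsim1$, $|a|\gtrsim1$ on $\partial\D$, and $z(0)=e^\beta k_*$. Lemma \ref{bounds}(ii) gives
\begin{equation}\label{e1}
\E(t)\le\delta+C|z(t)-z(0)| .
\end{equation}
If $\E$ is small, then $z(\infty)$ is a zero of $d$, and (\ref{local}) at $t=0$ gives
\begin{equation}\label{e2}
|z(\infty)-z(0)|\lesssim\E+\delta .
\end{equation}

\subsection{A gap for the lost charge}

\begin{lemma}\label{gap}
There are $\eta>0$ and $C_1$ such that, if $\delta\le\eta$, $-\delta\le\beta\le\eta$ and $\E\le\eta$, then $\E\le C_1\delta$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of data with $\beta\ge-\delta$, $\beta\to0$, $\E\to0$ and $\delta/\E\to0$. By (\ref{local}), the functions $F(\cdot,0)/\E$ are bounded on compact subsets of $\D\setminus\{k_0\}$, so a subsequence converges to some $\F$. On such sets $|m(k,0)|^2\lesssim\delta$ and $\sup_t|m|^2+\int_0^\infty|m|^2\lesssim\E$. Thus (\ref{ReF}) gives $\im\omega\,\re\F\ge0$, and (\ref{pole}) holds. As in (\ref{shift}),
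$$\omega(z(\infty))-\omega(z(0))=\big(\tfrac i2k_0\nu+o(1)\big)\E .$$
By (\ref{e1}), $\nu>0$. Since $\im\omega(z(0))\ge-C\delta$ and $\re k_0>0$, it follows that eventually $\im\omega(z(\infty))>0$. This contradicts the absence of zeros of $d$ in $D_1$.
\end{proof}

\subsection{Choosing the parameter}
Fix a small $\eta$ as in Lemma \ref{gap}, and then $\delta\ll\eta$. Define two disjoint subsets of $[-\delta,\eta]$ by
$$I_+=\{\beta:\E>\eta\},\qquad I_-=\{\beta:\E\le\eta,\ z(\infty)\in D_2\}.$$
The set $I_+$ is relatively open, by continuous dependence on finite time intervals. It contains $\eta$. Indeed, otherwise Lemma \ref{gap} and (\ref{e2}) would give $|z(\infty)-e^\eta k_*|\lesssim\delta$, and so $z(\infty)\in D_1$.

To treat $I_-$, put $R(t)=p(z(t),t)$. Suppose that at some time $T$,
\begin{equation}\label{trap}
\E(T)<\eta,\qquad|z(T)-z(0)|\le C_2\delta,\qquad\im\omega(z(T))\le-2\kappa<0,
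\end{equation}
where $C_2$ is a large fixed constant. As long as $\E(t)\le\eta$ and $\im\omega(z(t))\le-\kappa$, equation (\ref{res}) gives $|R(t)|\lesssim|R(T)|e^{-\kappa(t-T)}$. Since $|\dot z|\lesssim|g||R|$, we get
$$|z(t)-z(T)|\lesssim\kappa^{-1/2}|R(T)|.$$
If $|R(T)|$ is small enough in terms of $\kappa$ and $\delta$, this bound and (\ref{e1}) keep $\im\omega(z(t))\le-3\kappa/2$ and $\E(t)\le C\delta<\eta$. Both conditions then persist for all time, so $\beta\in I_-$.

This criterion applies to $\beta=-\delta$ with $T=0$, provided that $L$ is large; we now fix $L$. If $\beta\in I_-$, then Lemma \ref{gap}, (\ref{e2}) and $R\to0$ show that the criterion applies at a large time $T$. It then applies to nearby parameters as well. Hence $I_-$ is nonempty and relatively open.

By connectedness, some $\beta$ lies in neither set. For this $\beta$ we have $\E\le\eta$, and $z(\infty)$ lies in neither $D_1$ nor $D_2$. Thus $k_1:=z(\infty)$ is a simple zero of $d$ on $\Sigma$. For small $\eta$ and $\delta$, it is close to $k_0$, and $Q\le4(\pi-\varphi_0)+C\delta<4\pi$. Theorem \ref{main} gives $g_1\notin L^1$ and $X(T)\to\infty$.

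\subsection{The logarithmic growth}
By (\ref{cost}) and the closeness of $d$ to $a_s$ on $K$, $k_1$ is the only zero on $\Sigma$ with $\re k\ge0$. Lemma \ref{average} and (\ref{Rbound}) therefore give
\begin{equation}\label{RX}
-\log|R(T)|\asymp X(T),\qquad T\to\infty .
\end{equation}
Put $Z(T)=\int_0^T\int_t^\infty|R|^2\,dt'dt$. By (\ref{local}), $Z\lesssim X$. Conversely, $|\dot z|\lesssim|g||R|$ gives $|z(t)-k_1|\lesssim(\epsilon Z')^{1/2}$. Hence (\ref{res}) and (\ref{RX}) give $X\lesssim(XZ)^{1/2}$. Thus $Z\asymp X$, and for large $t$,
$$e^{-CZ}\le-Z''\le e^{-cZ}.$$
Multiply the upper bound by $Z'$ and integrate to infinity, where $Z'\to0$. This gives $Z'^2\lesssim e^{-cZ}$, so $Z\lesssim\log T$. The lower bound gives
$$Z(T)\ge\int_{T/2}^T(t-T/2)|R|^2dt\ge\tfrac18T^2e^{-CZ(T)},$$
so $Z\gtrsim\log T$. Since $X(T)=\int_0^\infty\min(t,T)|g_1|^2dt$, Theorem \ref{example} is proved. \qed

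\appendix
\section{Behavior as $k\to\pm1$}

This appendix proves Proposition \ref{key}.

\subsection{An almost monotone quantity}
Let $\theta=\min(\arg k,\pi-\arg k)$. Let $S_+$ and $S_-$ be the sectors $0<\theta<\theta_1$ adjacent to the positive and negative real axes. Put $s=|k||p|^2/(2n)\in[0,1]$.

The functions $\log(\sigma+|a|^{-2})$ on $S_+$ and $\log n$ on $S_-$ are subharmonic. They are bounded above by Lemma \ref{bounds}, and they vanish on the real edge by (\ref{unit}). By the two-constants theorem they are at most $(C_0-1)\theta$, where $C_0$ depends only on $Q$. Define
$$\begin{aligned}
S_+:&\quad U=e^{C_0\theta}|a|^2-\tfrac{|k|}2|p|^2-1,&\rho&=n,&v&=k^{iC_0/2}(\zeta m,1/a),\\
S_-:&\quad U=C_0\theta-\log n,&\rho&=1,&v&=(-k)^{-iC_0/2}(\zeta p,a).
\end{aligned}$$
In $S_+$ we have $1-|v|^2=e^{-C_0\theta}U/|a|^2$ and $1+U\lesssim\rho\asymp|a|^2$. In $S_-$ we have $1-|v|^2=1-e^{-U}$. In both sectors,
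\begin{equation}\label{A1}
\rho\gtrsim1,\qquad\theta\rho\lesssim U,\qquad0<1-|v|^2\lesssim U/\rho .
\end{equation}
Put $\Xi=\rho p\bar a/n$, so that $|\Xi|\lesssim\rho\sqrt{s/|k|}$. For $|k|\ge\frac12$, equation (\ref{tpart}) gives
\begin{equation}\label{A2}
U_t=-2\im\omega\,\rho s+\re(c\,\bar g\,\Xi)+O(\theta|h||\Xi|).
\end{equation}
Here $c=e^{C_0\theta}k-|k|$ in $S_+$ and $c=-k-|k|$ in $S_-$, so $|c|\lesssim\theta|k|$.

The map $v$ is analytic with values in the unit ball of $\C^2$. The Schwarz--Pick lemma for the ball \cite[Theorem 8.1.4]{R}, transplanted to the sector, states that for $k,k'$ near $1$, or near $-1$, and $v'=v(k')$,
\begin{equation}\label{pick}
\frac{|1-\langle v,v'\rangle|^2}{(1-|v|^2)(1-|v'|^2)}\lesssim\frac{|k-\bar k'|^2}{\im k\,\im k'} .
\end{equation}
We also note that $|v-v'|^2$ and $1-|v|^2$ are both at most $2|1-\langle v,v'\rangle|$.

\subsection{Away from $\pm1$}\label{away}
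Integrating the $x$-part of (\ref{lax}) and using (\ref{initial}), we see that at $t=0$ the quantity $|a|^2\mp\frac{|k|}2|p|^2$ equals $1+O(\theta)$ in $S_\pm\cap\{|k|\ge1\}$. Hence $U(k,0)\lesssim\theta$ there, if $\theta\le\theta_2$ with $\theta_2$ small.

Fix $r_0>0$, and let $|k|\ge1+r_0$ and $\theta\le\theta_2$. Then $\im\omega\gtrsim\theta|k|$. By (\ref{A2}), the Cauchy--Schwarz inequality and (\ref{A1}),
$$U_t\le-\im\omega\,\rho s+CG^2U.$$
Gronwall's inequality yields
\begin{equation}\label{A3}
U\lesssim\theta,\qquad\rho\lesssim1,\qquad\int_0^\infty s\,dt\lesssim\frac1{|k|},
\end{equation}
with constants depending on $r_0$. The last two bounds extend to real $k$ by continuity and Fatou's lemma. Moreover,
$$s_t=2\im\omega\,s(1-s)+O\big(G\sqrt{|k|s}\big),$$
so $s\lesssim\int_t^\infty G\sqrt{|k|s}\lesssim\epsilon(t)^{1/2}$. By (\ref{ric}), also $\log(a/d)=O(\epsilon(t)^{1/2})$ for large $t$. Thus the convergence in Proposition \ref{key}(ii) is uniform in this region.

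\subsection{A logarithmic bound near $\pm1$}
We work near $k=1$ and put $k_\kappa=1+\kappa e^{i\pi/4}$, so that $\im\omega(k_\kappa)\asymp\kappa^2$. Near $-1$, all points are reflected by $k\mapsto-\bar k$. Constants $C$ depend only on $Q$, and constants $C_T$ may depend on the solution and on $T$.

Fix a small $\kappa_0$. Since $d(k_{\kappa_0})\ne0$, we can take $T$ so large that $s(k_{\kappa_0},t)\le1/17$ for $t\ge T$. By smoothness up to the real axis, $U(k,T)\le C_T\theta$ for $r\le\kappa_0$.

For $r\le\kappa_0$, let $\Lambda_r(t)$ be the largest $\kappa=2^{-j}\kappa_0\ge r$ with $s(k_\kappa,t)>1/17$, and let $\Lambda_r(t)=0$ if there is none. Near $-1$ we put $\Lambda_r=0$. We claim that, for $t\ge T$,
\begin{equation}\label{weight}
\theta\rho\le C\theta+C(r+\Lambda_r)U .
\end{equation}
This is trivial in $S_-$, and in $S_+$ when $|a|\le4$. Otherwise, choose $\kappa\in[r,2(r+\Lambda_r)]$ with $s(k_\kappa,t)\le1/17$, and put $v'=v(k_\kappa)$. The first component of $v'$ and the second component of $v$ have modulus at most $1/4$, so $|\langle v,v'\rangle|\le1/2$. Then (\ref{pick}) gives $1-|v|^2\gtrsim\theta/\kappa$, and (\ref{weight}) follows from (\ref{A1}).

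Now take $k=k_\kappa$ with $\kappa\le\kappa_0$. The last two terms of (\ref{A2}) are $O(\kappa\rho G\sqrt s)$. If $\Lambda_\kappa=0$, then $\rho\lesssim1+U$ by (\ref{weight}), and they are at most $\im\omega\,\rho s+CG^2(1+U)$. If $\Lambda_\kappa>0$, they are at most $CG\Lambda_\kappa(1+U)$. In $S_+$ we obtain
$$\partial_t\log(1+U)\le-C^{-1}\kappa^2s+CG^2+CG\Lambda_\kappa .$$
In $S_-$ the same inequality holds with $U_t$ on the left. With $I(r)=\int_T^\infty G\Lambda_r\,dt$, it follows that
$$\kappa^2\int_T^\infty s(k_\kappa,t)\,dt\le C_T\kappa+C\epsilon(T)+CI(\kappa).$$
On the other hand, $\Lambda_r^2\le17\sum\kappa^2s(k_\kappa,t)$, where the sum is over $\kappa=2^{-j}\kappa_0\ge r$. Hence $I(r)$ is finite by Lemma \ref{limit}. Since $I$ is nonincreasing,
$$I(r)^2\le C\epsilon(T)\big(C_T+(\epsilon(T)+I(r))\log(1/r)\big).$$
We conclude that
\begin{equation}\label{A4}
I(r)\le C_T+C\epsilon(T)\log\frac1r,\qquad\int_T^\infty s(k_\kappa,t)\,dt\le\frac{C_T}{\kappa^2}\log\frac1\kappa .
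\end{equation}

\subsection{A power gain near $\pm1$}
We now remove the term $\re(c\bar g\Xi)$ from (\ref{A2}). For small $r$, put $\kappa=r^{2/3}$. Let $\Pi$ and $s'$ be the values of $p\bar a/n$ and $s$ at $k_\kappa$. With $\omega_0=\omega(\pm1)=\pm2$, equation (\ref{tpart}) gives
$$\Pi_t+i\omega_0\Pi=g+O\big(|h|+Gs'+\kappa^2\sqrt{s'}\big),\qquad\Xi_t+i\omega_0\Xi=O\big(\rho(G+r^2\sqrt s)\big).$$
Since $|\Pi|\lesssim\sqrt{s'}$, the function $V=U-\re(c\bar\Pi\Xi)+C_3\theta$ satisfies
$$V_t=-2\im\omega\,\rho s+O\big(\theta\rho(|h|+G\sqrt{s'}+\kappa^2\sqrt{ss'})\big).$$
By (\ref{weight}), $|c\bar\Pi\Xi|\le C\theta+C\kappa_0U$. So $V\asymp U$ if $\kappa_0$ is small and $C_3$ is large. Wherever $|\im\omega|\gtrsim r\theta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{A5}
|V_t+2\im\omega\,\rho s|\le|\im\omega|\rho s+C\theta\rho\big(|h|+G\sqrt{s'}+\kappa^4r^{-1}s'\big).
\end{equation}
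By (\ref{A4}),
$$\int_T^\infty G\sqrt{s'}\le C_Tr^{-2/3}\log^{1/2}\frac1r,\qquad\kappa^4r^{-1}\int_T^\infty s'\le C_T .$$

Let $0<\arg(k-1)\le\pi/4$. In (\ref{A5}), use (\ref{weight}) on the term $G\sqrt{s'}$ and (\ref{A1}) on the other two. This yields
$$V_t\le-\im\omega\,\rho s+C\theta G\sqrt{s'}+C\big(|h|+rG\sqrt{s'}+G\Lambda_r+\kappa^4r^{-1}s'\big)V .$$
The Gronwall factor is at most $C_Te^{CI(r)}\le C_Tr^{-C\epsilon(T)}$. Fix $T$ so large that this exponent satisfies $C\epsilon(T)\le1/20$; from now on, constants may depend on $T$. Since $2/3+1/20<3/4$, we obtain
\begin{equation}\label{A6}
\sup_{t\ge T}U\lesssim\theta r^{-3/4},\qquad\int_T^\infty s\,dt\lesssim r^{-7/4}.
\end{equation}
The second bound extends to real $k$ by Fatou's lemma.

The points with $\pi/4\le\arg(k-1)\le3\pi/4$ lie at bounded hyperbolic distance from $k_r$. By (\ref{pick}), the bound $1-|v|^2\lesssim\theta r^{-3/4}$ therefore holds in the whole wedge $0<\arg(k-1)\le3\pi/4$. Using (\ref{pick}) once more, we get $|v(k)-v(k')|\lesssim r^{1/8}$ for points of the wedge with $|k'-1|\asymp r$. Summing over dyadic scales,
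\begin{equation}\label{A7}
|v(k,t)-v(k_\kappa,t)|\lesssim\kappa^{1/8}
\end{equation}
for every small $\kappa$, all $k$ in the closed wedge with $r\le\kappa$, and all $t\ge T$.

\subsection{End of the proof}
As $t\to\infty$, $v(k_\kappa,t)$ converges to a vector with first component zero and squared norm at least $1-C\kappa^{1/4}$. By (\ref{A7}), $|d|\asymp1$ in the wedges near $\pm1$. Since $d$ is analytic in $\C^+$ and has no zeros in $D_1$, this proves (i).

It also shows that the upper limits as $t\to\infty$ of $\sup|m|$ and $\sup|a/d-1|$, taken over $\bar\Omega\cap\{r\le\kappa\}$, are $O(\kappa^{1/8})$. The rest of $\bar\Omega$, outside a neighborhood of the $k_j$, is covered by three sets:
\begin{itemize}
\item the region of section \ref{away}, with $r_0=\kappa/2$;
\item the region $\theta\ge\theta_2$, $|k|\ge2$, where (\ref{back}) applies;
\item a compact subset of $\C^+$ on which $d\ne0$.
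\end{itemize}
The convergence is uniform on each of these sets. Letting $\kappa\to0$ proves (ii).

For large $t$ we now have $|m|^2\asymp s/|k|$ on $\partial\Omega$. For real $k$, (iii) follows from (\ref{A3}) and (\ref{A6}). On compact parts of $\Gamma$ it follows from (\ref{local}). On $\Gamma$ near $\pm1$ and for large $t$, we have $-\im\omega\asymp r^2$, $\rho\asymp1$ and $V\asymp1-|v|^2\lesssim r^{1/4}$. Integrating (\ref{A5}) there gives
$$r^2\int_{T_1}^\infty s\,dt\lesssim r^{1/4}+r^{1/3}\log^{1/2}(1/r),$$
which completes (iii).

Finally, (iv) follows from (\ref{A3}) and Lemma \ref{bounds}(i) when $|k|\ge2$. For $1\le|k|\le2$, it follows from (ii) and (\ref{unit}) for large $t$, and from continuity for bounded $t$. \qed

\end{document}
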